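# Distribution Designs: A Complete Account of Random-less Reductions in Secret Sharing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that a class of imperfect random sources is good enough to share secrets according to one access structure. For which other access structures must it be good enough? Aggarwal, Chung, Obremski, and Ribeiro gave a sufficient condition, the existence of a *distribution design*, in which each new party receives a fixed set of old shares. They left open whether such reductions can be obtained in any other way. We prove that their condition is also necessary, for every pair of access structures. When there is no design, we construct source classes on $O(b)$-bit keys that allow perfect sharing of $b$-bit secrets for the first structure, but do not allow sharing of even one bit, with a small constant error, for the second. For example, randomness that supports $r$-out-of-$r$ sharing is guaranteed to support $t$-out-of-$n$ sharing exactly when $\binom{n}{t-1}\le r$.

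> *"Does privacy require true randomness?"* – Bosley and Dodis [2007]

## 1 Introduction

Secret sharing [Blakley 1979; Shamir 1979] is usually analyzed for a dealer who holds uniformly random bits. A real dealer may know only that its random input, the *key*, is drawn from some distribution in a known *source class*. High entropy alone does not make privacy possible [McInnes and Pinkas 1990; Dodis et al. 2004], so one would like to know which classes do.

For encryption, Bosley and Dodis [2007] gave a strong answer. If a class supports encryption of messages sufficiently longer than the logarithm of the key length, then nearly uniform bits can be extracted from it. Whether the same holds for secret sharing remained open until Aggarwal [2026] showed that it does not. Different access structures may therefore need different kinds of randomness.

Aggarwal et al. [2022] began the comparison of access structures through *random-less reductions*, which turn a scheme for a structure $\Gamma$ into a scheme for a structure $\Gamma'$ over the same source class. Their tool is the *distribution design*. It gives each new party $i$ the shares of a set $U_i$ of old parties, in such a way that

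$$
\begin{array}{lcl}
J \text{ is unauthorized in } \Gamma' & \Longrightarrow & \bigcup_{i\in J}U_i \text{ is unauthorized in } \Gamma,\\[2pt]
J \text{ is authorized in } \Gamma' & \Longrightarrow & \bigcup_{i\in J}U_i \text{ is authorized in } \Gamma.
\end{array}
$$

Their work left open whether there are random-less reductions beyond those given by designs. Ruling these out raises three difficulties.

***Arbitrary Dealers.*** The new dealer sees the whole key and may compute any function of it. It need not run the old scheme at all.

***Loss in Parameters.*** A reduction might turn perfect sharing of long secrets into approximate sharing of short ones. Reductions that go through extraction have this form.

***Short Keys.*** Counterexamples with exponentially long keys can be misleading. They exist for encryption versus extraction, yet they disappear when the key is short [Dodis and Spencer 2002; Bosley and Dodis 2007].

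Our starting point is that privacy is a linear condition on the source. A scheme that works for *all* sources of another scheme must therefore nearly preserve the linear dependencies among that scheme's keys. We build a scheme with so many dependencies that only a design can preserve them. The outcome is a dichotomy.

***With a Design.*** Every class that supports $\Gamma$ supports $\Gamma'$, with the same secret length and error.

***Without a Design.*** For every $b$, some class on $O(b)$-bit keys supports perfect $\Gamma$-sharing of $b$ bits, while every $\Gamma'$-scheme for one bit has error greater than a positive constant independent of $b$.

This paper makes the following contributions:

- We identify three kinds of linear dependencies among keys, and prove by a Ramsey argument that preserving them exactly forces a design (Section 4).
- We construct a perfect scheme with linear key length in which a fixed finite system of these dependencies can be hidden (Section 5).
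- We show that, on the keys relevant to the proof, any one-bit scheme over the same sources essentially depends on the old shares of a constant number of secrets. This gives the dichotomy (Theorem 6.1).
- We derive an infinite strict hierarchy of threshold structures, and incomparable ones (Section 7).

Section 2 explains the ideas and Section 3 gives the definitions. Sections 8 and 9 discuss related work and remaining questions. The appendices contain all deferred proofs.

## 2 Overview: Reusing a Dealer's Randomness

A 3-out-of-3 scheme with shares $x_1,x_2,x_3$ yields a 2-out-of-3 scheme with shares $(x_2,x_3)$, $(x_1,x_3)$ and $(x_1,x_2)$. This is a design. No design yields 2-out-of-4 sharing from the same three shares.

A particular class can nevertheless do more than designs predict. In the 3-out-of-3 class of Aggarwal [2026], the keys come in blocks of seven, and a source selects from each block either four designated keys or the other three. His 2-out-of-4 class has the same description. So one class supports both structures, although there is no design in either direction. We need classes that have no such coincidences.

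### 2.1 Privacy as a Linear Constraint

Identify a key $k$ with the map that sends a secret $m$ to its share vector $k(m)$. A source is private if the distribution of every unauthorized view is independent of $m$. This condition also makes sense for signed combinations of keys, and we call such combinations *null*.

For example, take a 2-out-of-2 key $k$. Let $k^{\{1\}}$ be $k$ with its first share replaced by a constant, and let $k^{\{2\}}$ be $k$ with its second share replaced by a constant. Then

$$k^{\{1\}}+k^{\{2\}}-k$$

is null, because each party's varying share cancels. This is the three-key gadget of Aggarwal [2026].

Adding a small null combination to a private source gives another private source, provided that the weights stay nonnegative. A new scheme that is private for both sources must treat the combination as null too.

### 2.2 From Dependencies to Designs

Suppose that the number of secrets is constant and that the keys contain every small configuration. Ramsey's theorem then lets us assume that the new scheme treats isomorphic configurations alike. The null combinations leave it very little freedom. For each unauthorized new coalition there are two old secrets and an unauthorized old set $V$ with the following property: the coalition's view changes with the new secret exactly when the shares of $V$ differ between those two old secrets. The sets $V$ of the individual parties give a design.

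### 2.3 From Few Secrets to Many

Applied to $2^b$ secrets, this argument would need enormous keys. We instead use keys described by low-degree polynomials, and prove a junta theorem that isolates a constant number of secrets. A Ramsey configuration of constant size can be planted on those secrets at random. If the new scheme has small error, it preserves all dependencies of the planted configuration at once.

## 3 Secret Sharing from a Source Class

We write $\mathbf 1[\cdot]$ for an indicator and $\mathbf e_y$ for the unit vector at $y$. For tuples or functions $u,v$, we write $u_T$ for the restriction of $u$ to $T$. The tuple or function $u[T\leftarrow v]$ agrees with $v$ on $T$ and with $u$ elsewhere, and $u[m\mapsto x]$ changes the single value at $m$ to $x$.

**Definition 3.1 (Access Structure).** An access structure on $[n]$ is a pair $\Gamma=(\mathcal U,\mathcal A)$ of disjoint nonempty families of subsets of $[n]$. The family $\mathcal U$ of *unauthorized* sets is closed downward, and the family $\mathcal A$ of *authorized* sets is closed upward. The structure is *total* if every set lies in one of the families.

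Threshold structures are total. By allowing gaps we also cover ramp schemes. Throughout, $\Gamma'=(\mathcal U',\mathcal A')$ is a second structure on $[n']$, and $\mathcal B$ is the family of minimal authorized sets of $\Gamma$.

**Definition 3.2 (Supporting a Structure).** Let $\mathcal S$ be a class of distributions on a finite set $K$. It *$(b,\delta)$-supports* $\Gamma$ if there are maps $\mathsf{Shr}_j$ on $\{0,1\}^b\times K$ for $j\in[n]$, and maps $\mathsf{Rec}_B$ for $B\in\mathcal A$, such that the following hold whenever $k$ is drawn from a member of $\mathcal S$:

1. For $J\in\mathcal U$ and all $m,m'$, the views $\mathsf{Shr}_J(m,k)$ and $\mathsf{Shr}_J(m',k)$ have statistical distance at most $\delta$.
2. For $B\in\mathcal A$ and all $m$, we have $\Pr[\mathsf{Rec}_B(\mathsf{Shr}_B(m,k))\ne m]\le\delta$.

There is no bound on share size or running time.

**Definition 3.3 (Distribution Design).** A design from $\Gamma$ to $\Gamma'$ is a list $U_1,\dots,U_{n'}\subseteq[n]$ such that $U(J)=\bigcup_{i\in J}U_i$ lies in $\mathcal U$ for $J\in\mathcal U'$, and in $\mathcal A$ for $J\in\mathcal A'$.

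This definition and the next lemma are due to Aggarwal et al. [2022] for thresholds.

**Lemma 3.4 (Soundness of Designs).** *If there is a design from $\Gamma$ to $\Gamma'$, then every class that $(b,\delta)$-supports $\Gamma$ also $(b,\delta)$-supports $\Gamma'$.*

*Proof.* Give party $i$ the share $\mathsf{Shr}_{U_i}(m,k)$. A coalition $J$ then holds exactly the old shares of $U(J)$. ∎

## 4 Tables and Null Combinations

In this section we treat a constant number of secrets and allow no error.

### 4.1 Tables

A table records the possible shares and the secret that each minimal authorized set reconstructs from them.

**Definition 4.1 (Table).** A table over a finite set $M$ consists of disjoint linearly ordered sets $A_1,\dots,A_n$ and a labeling $\lambda_B\colon\prod_{j\in B}A_j\to M$ for every $B\in\mathcal B$. The sets $A_j$ are its *sorts* and their elements are *atoms*. Put

$$E_m=\Big\{x\in\textstyle\prod_j A_j \;:\; \lambda_B(x_B)=m \text{ for all } B\in\mathcal B\Big\}.$$

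A *key* of the table is a function $k$ on $M$ with $k(m)\in E_m$ for all $m$.

The orders are needed only for the Ramsey argument.

### 4.2 Three Kinds of Dependencies

A formal integer combination $\sum_i\gamma_i k_i$ of keys is *null* if, for every $J\in\mathcal U$, the vector $\sum_i\gamma_i\,\mathbf e_{k_i(m)_J}$ does not depend on $m$. For $D\in\mathcal U$ define $w_D=\sum_{D\subseteq T\in\mathcal U}(-1)^{|T\setminus D|}$. Exchanging the order of summation gives

$$\sum_{D\in\mathcal U,\ D\supseteq V}w_D=1\qquad\text{for every }V\in\mathcal U.\tag{1}$$

**Definition 4.2 (Basic Combinations).** The basic combinations of a table are the following, whenever all their terms are keys. Here $k,k'$ are keys, $m\in M$, and $x,c\in\prod_jA_j$.

- **Exchange:** $k+k'-k[m\mapsto k'(m)]-k'[m\mapsto k(m)]$.
- **Cube:** $\sum_{T\subseteq V}(-1)^{|T|}\,k\big[m\mapsto k(m)[T\leftarrow x]\big]$, for a set $V\notin\mathcal U$.
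- **Freeze:** $\sum_{D\in\mathcal U}w_D\,k^D$, where $k^D(m)=k(m)[D\leftarrow c]$ for all $m$.

**Lemma 4.3.** *Every basic combination is null.*

*Proof.* Fix $J\in\mathcal U$.

- *Exchange.* The terms cancel at every secret.
- *Cube.* There is some $j\in V\setminus J$. For $T\not\ni j$, the terms $T$ and $T\cup\{j\}$ cancel in the view of $J$.
- *Freeze.* The view $k^D(m)_J$ depends on $D$ only through $D\cap J$. By (1) and inclusion–exclusion, the sets $D$ with $D\cap J=V$ have total weight $\sum_{V\subseteq T\subseteq J}(-1)^{|T\setminus V|}=\mathbf 1[V=J]$. So the combined view is $\mathbf e_{c_J}$ at every secret. ∎

### 4.3 Rigidity

A candidate one-bit scheme for $\Gamma'$ is a family of functions $F_i(\beta,k)$, where $i\in[n']$, $\beta\in\{0,1\}$ and $k$ is a key. Its *leakage* to $J\in\mathcal U'$ is

$$\Delta_J(k)=\mathbf e_{F_J(0,k)}-\mathbf e_{F_J(1,k)}.$$

Let $\Delta(k)$ be the concatenation of these vectors over all $J\in\mathcal U'$.

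**Definition 4.4 (Solution).** A candidate defined on all keys of a table is a *solution* if:

1. $\sum_i\gamma_i\Delta(k_i)=0$ for every basic combination $\sum_i\gamma_ik_i$; and
2. $F_B(0,k)\neq F_B(1,k)$ for every key $k$ and every $B\in\mathcal A'$.

**Theorem 4.5 (Rigidity).** *Suppose that there is no design from $\Gamma$ to $\Gamma'$. Then for every finite $M$ with $|M|\ge2$, some finite table over $M$ has no solution.*

The proof follows Section 2.2 and is given in Appendix A.

## 5 A Source Class with Short Keys

Assume from now on that there is no design from $\Gamma$ to $\Gamma'$. We fix constants in the following order. Put $R=2|\mathcal U'|$ and $v=75R^2$. Let $p$ be a power of $1/2$ with $p<1/(5000Rv^2)$, and put

$$\ell_0=4v/p^2,\qquad \ell=2\ell_0^2.$$

By Theorem 4.5, there is a finite table $\mathbf C$ over $\ell$ secrets that has no solution. Let $s$ be a power of two larger than the size of every sort of $\mathbf C$. All these objects depend only on $\Gamma$ and $\Gamma'$.

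The secrets of our scheme form the field $\mathbb F$ of size $2^b$, where $2^b\ge\max(s,\ell,1/p)$.

### 5.1 The Masked Table

A share $x_j$ of party $j$ consists of a *position* $q_j\in\mathbb Z_s$ and a list of *entries*. There is one entry $x_j[B,q']\in\mathbb F$ for every $B\in\mathcal B$ containing $j$ and every $q'\in\mathbb Z_s^{B\setminus\{j\}}$. To reconstruct, each party selects the entry named by the positions of the others:

$$\lambda_B(x_B)=\sum_{j\in B}x_j\big[B,\,q_{B\setminus\{j\}}\big].$$

With arbitrary orders on the sorts, this defines the *masked table* over $\mathbb F$. Its shares have $O(b)$ bits.

Given any share vector, we can overwrite the selected entry of party $\min B$, for each $B\in\mathcal B$, so that all labels become $m$. Call this map $\pi_m$. It is the identity on $E_m$, and it sends a uniform share vector to a uniform element of $E_m$. Overwriting the selected entry of any other member of $B$ gives the same distribution. For $J\in\mathcal U$ we can always choose that member outside $J$. Hence

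$$x\text{ uniform in }E_m\quad\Longrightarrow\quad x_J\text{ is uniform, for every }J\in\mathcal U.\tag{2}$$

### 5.2 Keys and Sources

The masked table has too many keys, so we keep only those with short descriptions. Fix a map $\rho\colon\mathbb F\to\mathbb Z_s$ whose fibers have equal size. Fix also sets $Z_{1/2},Z_p\subseteq\mathbb F$ of densities $1/2$ and $p$.

**Definition 5.1 (Key Set).**

- A *polynomial key* is specified by one polynomial of degree less than $2\ell_0$ for each position and each entry of a share vector. Its value at $m$ is obtained by evaluating these polynomials at $m$, applying $\rho$ to the positions, and then applying $\pi_m$.
- A key is *simple* if it differs from a polynomial key on at most $\ell$ secrets. It belongs to $K_0$ if it differs from a polynomial key on at most $2\ell$ secrets.
- A *selector* of rate $\theta\in\{1/2,p\}$ is a set $h^{-1}(Z_\theta)$, where $h$ is a polynomial of degree at most three.
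- The set $K$ consists of all keys $k'[P\leftarrow k]$, where $k,k'\in K_0$ and $P$ is a selector.

We have $K_0\subseteq K$. Each key in $K$ is described by a constant number of field elements, so $|K|=2^{O(b)}$. With uniformly random coefficients, a polynomial key has $2\ell_0$-wise independent values, and its value at $m$ is uniform in $E_m$. A random selector of rate $\theta$ contains each secret with probability $\theta$, and these events are 4-wise independent.

The scheme is $\mathsf{Shr}(m,k)=k(m)$. It is correct on every key. Let $\mathcal S_b$ be the class of *all* distributions on $K$ under which it is perfectly private. By definition, $\mathcal S_b$ $(b,0)$-supports $\Gamma$.

Call a random key in $K$ *balanced* if $k(m)$ is uniform in $E_m$ for each $m$. By (2), the distribution of every balanced key belongs to $\mathcal S_b$.

### 5.3 Planting a Table

The table $\mathbf C$ can be planted on any $\ell$ secrets.

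**Lemma 5.2 (Planting).** *Let $M_0\subseteq\mathbb F$ have size $\ell$. There is a random map $k\mapsto\hat k$ from the keys of $\mathbf C$ to simple keys with the following properties:*

1. *Every $\hat k$ is balanced.*
2. *For every basic combination $\sum_i\gamma_ik_i$ of $\mathbf C$, there are balanced simple keys $\tilde k_i$ on the same probability space such that $\tilde k_i$ always agrees with $\hat k_i$ on $M_0$, and $\sum_i\gamma_i\tilde k_i$ is always null.*

We place the atoms of $\mathbf C$ at randomly shifted positions and share every label additively. The details are in Appendix B.

## 6 Completeness of Distribution Designs

We can now state the converse of Lemma 3.4.

**Theorem 6.1 (Completeness of Designs).** *Suppose that there is no distribution design from $\Gamma$ to $\Gamma'$. Then there are constants $C$ and $\delta>0$ such that, for every $b\ge1$, some source class on $\{0,1\}^{Cb}$ $(b,0)$-supports $\Gamma$ but does not $(1,\delta)$-support $\Gamma'$.*

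The proof uses two properties of any scheme $F$ by which $\mathcal S_b$ $(1,\delta)$-supports $\Gamma'$, where $\delta>0$. Let $\Delta$ be the leakage of $F$, and put

$$\varepsilon=9\ell_0\,(8R\delta/p^2)^{1/\ell_0}.$$

This quantity is independent of $b$ and tends to zero with $\delta$.

**Lemma 6.2 (Transfer).** *Let $\gamma_i$ be fixed integers, and let $k_i$ be jointly distributed balanced keys such that $\sum_i\gamma_ik_i$ is always null. Then*

$$\Pr\Big[\sum_i\gamma_i\Delta(k_i)\ne0\Big]\le3R\delta\sum_i|\gamma_i|.$$

**Lemma 6.3 (Junta).** *There is a set $M_0\subseteq\mathbb F$ of size $\ell$ with the following property. If $k,k'$ are jointly distributed balanced simple keys that always agree on $M_0$, then $\Pr[\Delta(k)\neq\Delta(k')]\le5\varepsilon$.*

Both lemmas are proved in Appendix C. In Lemma 6.3, one set $M_0$ works for every joint distribution. This allows us to find $M_0$ first and plant the table afterward.

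*Proof of Theorem 6.1.* First let $b$ be large enough for Section 5, and suppose that such a scheme $F$ exists. Take $M_0$ from Lemma 6.3 and the map $k\mapsto\hat k$ from Lemma 5.2. Consider the random candidate $\hat F_i(\beta,k)=F_i(\beta,\hat k)$ on $\mathbf C$.

- Let $\sum_i\gamma_ik_i$ be a basic combination. By Lemma 6.2, $\sum_i\gamma_i\Delta(\tilde k_i)=0$ except with probability $3R\delta\sum_i|\gamma_i|$. By Lemma 6.3, each equality $\Delta(\tilde k_i)=\Delta(\hat k_i)$ fails with probability at most $5\varepsilon$.
- Let $k$ be a key of $\mathbf C$ and let $B\in\mathcal A'$. If $F_B(0,\hat k)=F_B(1,\hat k)$, then reconstruction fails for one of the two secrets. Since $\hat k$ is balanced, this has probability at most $2\delta$.

The number of these conditions and the sizes of their coefficients depend only on $\Gamma$ and $\Gamma'$. So for a sufficiently small $\delta$, independent of $b$, all the conditions hold together with positive probability. Then $\mathbf C$ has a solution, which contradicts its choice.

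It remains to adjust the key space. Encode $K$ as a subset of $\{0,1\}^{Cb}$ and give unused strings probability zero. For the finitely many smaller values of $b$, use the class for a fixed larger value, restrict its secrets, and increase $C$. ∎

## 7 Comparing Access Structures

Say that $\Gamma$ *suffices for* $\Gamma'$ if, for all $b$ and $\delta$, every class that $(b,\delta)$-supports $\Gamma$ also $(b,\delta)$-supports $\Gamma'$. By Lemma 3.4 and Theorem 6.1, this holds exactly when there is a design. In particular, the relation is decidable by a finite search. Every negative statement below holds in the strong form of Theorem 6.1.

Let $N(\Gamma)$ be the number of maximal unauthorized sets, and let $\operatorname{rk}(\Gamma)$ be the largest size of a minimal authorized set. Conditions of the following kind were studied for thresholds by Aggarwal et al. [2022]. The construction in the second part is that of Ito et al. [1987].

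**Lemma 7.1 (Existence of Designs).** *Let $\Gamma'$ be total.*

1. *If there is a design from $\Gamma$ to $\Gamma'$, then $N(\Gamma')\le N(\Gamma)$ and $\operatorname{rk}(\Gamma')\le\operatorname{rk}(\Gamma)$.*
2. *If $N(\Gamma')\le r$, then there is a design from $r$-out-of-$r$ to $\Gamma'$.*

*Proof.* (1) Send each maximal $J\in\mathcal U'$ to a maximal member of $\mathcal U$ containing $U(J)$. Two distinct maximal sets have an authorized union, so this map is injective. Next, let $B'$ be a minimal member of $\mathcal A'$. Then $U(B')$ contains some $B\in\mathcal B$, which is covered by the sets $U_i$ of at most $|B|$ members of $B'$. These members form an authorized set, so they are all of $B'$.

(2) List the maximal members of $\mathcal U'$ as $J_1,\dots,J_r$, with repetitions if necessary. Put $U_i=\{j: i\notin J_j\}$. Then $U(J)=[r]$ exactly when $J$ is contained in no $J_j$. ∎

**Corollary 7.2 (Threshold Hierarchy).**

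1. *The $r$-out-of-$r$ structure suffices for $t$-out-of-$n$ if and only if $\binom n{t-1}\le r$. In particular, the $r$-out-of-$r$ structures form an infinite strict chain.*
2. *The 2-out-of-2 structure suffices for no other $t$-out-of-$n$ structure with $t\ge2$.*
3. *For $n\ge4$, neither of 2-out-of-$n$ and 3-out-of-3 suffices for the other.*

*Proof.* The $t$-out-of-$n$ structure has $N=\binom n{t-1}$ and $\operatorname{rk}=t$. Apply Lemma 7.1. ∎

**Example 7.3 (Graph Coloring).** Take a graph with at least one edge. Let a set of vertices be unauthorized if it has at most one element, and authorized if it contains an edge. A design from 2-out-of-$r$ gives each non-isolated vertex one old share, with different shares for adjacent vertices. So 2-out-of-$r$ suffices for this structure exactly when the graph is $r$-colorable.

## 8 Related Work

***Privacy from imperfect randomness.*** Dodis and Spencer [2002] separated one-bit encryption from extraction. Dodis et al. [2006] separated one-bit 2-out-of-2 sharing from one-bit encryption. Bosley and Dodis [2007] showed that the first separation fails for long messages and short keys, which is why we insist on that regime. Aggarwal et al. [2022] extended the extraction theorem to leakage-resilient and non-malleable sharing.

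The closest result to ours is that of Aggarwal [2026], who constructs non-extractable classes with short keys for 2-out-of-$n$ and $r$-out-of-$r$ sharing. Our Freeze combination generalizes his gadgets to arbitrary structures. His results separate sharing from extraction, with explicit and reasonable constants. Ours separates access structures from one another, with constants that come from Ramsey theory.

***Random-less reductions.*** Aggarwal et al. [2022] introduced these reductions and studied when designs exist. The absence of a design previously showed only that one method fails. Theorem 6.1 turns every such nonexistence result into a separation against all schemes.

***Ramsey theory and symmetry.*** Making an arbitrary function respect isomorphism types is the method of canonical functions [Bodirsky et al. 2013]. It rests here on the theorem of Nešetřil and Rödl [1977] and Abramson and Harrington [1978]. Least supports are a standard tool for nominal sets [Bojańczyk et al. 2014], and we prove the instance that we need.

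***Juntas and masking.*** Lemma 6.3 is in the spirit of the theorem of Friedgut et al. [2002] on nearly linear Boolean functions. We need a version for limited independence and arbitrary couplings, which we prove by the fourth moment method [Berger 1997]. The Exchange combination is the identity underlying direct sum tests [Dinur and Golubev 2019]. Hiding a truth table behind random shifts and pads goes back at least to the protocols of Feige et al. [1994].

## 9 Conclusion

Randomness that is adequate for one access structure is guaranteed to be adequate for another exactly when the old shares can be handed out to realize the new structure. This remains true if keys are short, if the secret may shrink to one bit, and if a small constant error is allowed.

The theorem does not determine the best error. Our $\delta$ depends on the size of a Ramsey configuration, and we have made no attempt to optimize it. Finding the best error even for the passage from 2-out-of-2 to 2-out-of-3 sharing is a natural next question.

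## A Rigidity

In this section we prove Theorem 4.5. Fix $M$ and assume that every finite table over $M$ has a solution. We construct a design from $\Gamma$ to $\Gamma'$.

### A.1 A Symmetric Solution

An *embedding* of tables is an injection that preserves sorts, orders and labels. A subtable is a set of atoms with the induced structure.

**Theorem A.1 ([Nešetřil and Rödl 1977; Abramson and Harrington 1978]).** *Fix a finite relational signature and a finite number of colors. For all finite linearly ordered structures $\mathbf A,\mathbf B$ there is a finite linearly ordered structure $\mathbf H$ with the following property. Under every coloring of the embeddings $\mathbf A\to\mathbf H$, there is a copy of $\mathbf B$ in $\mathbf H$ such that all embeddings of $\mathbf A$ into that copy have the same color.*

The theorem also holds for tables. Encode a table using a predicate for each sort and a relation for each pair $(B,m)$, with the sorts ordered consecutively. To turn the resulting $\mathbf H$ into a table, delete the points that do not have exactly one sort. Keep the label of each tuple that has exactly one, and label the other tuples arbitrarily. Every copy of $\mathbf A$ or $\mathbf B$ survives this change.

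Finite tables can be amalgamated over a common subtable, by merging the orders and labeling new tuples arbitrarily. Fraïssé's theorem [Hodges 1993, §7.1] therefore gives a countable table $\mathbb A$ with two properties:

- *Homogeneity.* Every isomorphism between finite subtables extends to an automorphism.
- *Extension.* Every finite table extending a finite subtable of $\mathbb A$ embeds into $\mathbb A$ over that subtable.

Let $G$ be its automorphism group. By extension, we can always choose fresh atoms and prescribe the labels of finitely many tuples that contain them.

**Lemma A.2 (Symmetric Solution).** *The table $\mathbb A$ has a solution $F$ such that, for all $g\in G$,*

$$F_i(\beta,k)=F_i(\beta',k')\quad\text{iff}\quad F_i(\beta,gk)=F_i(\beta',gk').$$

*Proof.* Two ordered pairs of keys have the same *type* if matching their corresponding atoms is an isomorphism of the subtables they induce. There are finitely many types. In any table, the pairs of one type correspond to the embeddings of one fixed finite table.

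Given a solution, color a pair $(k,k')$ by its *pattern*, the set $\{(i,\beta,\beta'):F_i(\beta,k)=F_i(\beta',k')\}$. There are finitely many patterns. Solutions restrict to subtables. Applying Theorem A.1 once for each type, we see that every finite table has a solution whose patterns depend only on types.

Call a map from types to patterns a *rule*. On any table, a rule defines for each $i$ a relation on the pairs $(\beta,k)$. Say that the rule *works* if these are equivalence relations and their quotient maps form a solution. We have shown that some rule works on each finite table. A rule works on a table exactly when it works on all finite subtables, since every condition involves finitely many keys.

Exhaust $\mathbb A$ by an increasing chain of finite subtables. There are finitely many rules, so one of them works on infinitely many members of the chain, and hence on $\mathbb A$. Automorphisms preserve types, which gives the claim. ∎

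Fix this solution and a set $J\in\mathcal U'$. The group $G$ acts on the views of $J$ by $g\,F_J(\beta,k)=F_J(\beta,gk)$.

### A.2 Least Supports

A finite set of atoms *supports* a view $y$ if every automorphism fixing the set pointwise fixes $y$. The atoms of $k$ support $F_J(\beta,k)$.

**Lemma A.3 (Least Support).** *Every view $y$ has a least support $W(y)$.*

*Proof.* Let $X$ and $X'$ support $y$, and let $a\in X\setminus X'$. We show that $X\setminus\{a\}$ supports $y$. It follows that supports are closed under intersection, which proves the lemma.

Let $g$ fix $X\setminus\{a\}$ pointwise. We may assume that $a'=ga$ differs from $a$, so $a'\notin X$. Choose a fresh atom $a^*$ of the same sort, adjacent to $a$ among the atoms of $X\cup X'$, and on the same side of $a$ as $a'$. Give it the same labels as $a$ over $(X\cup X')\setminus\{a\}$. Some $h\in G$ fixes the latter set pointwise and sends $a$ to $a^*$. Since $h$ fixes $X'$, we have $hy=y$.

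The map that fixes $X$ and sends $a^*$ to $a'$ is an isomorphism. Indeed, both atoms behave like $a$ over $X\setminus\{a\}$, they lie on the same side of $a$, and no labeled tuple contains two atoms of one sort. Extend this map to $h'\in G$. Then $h'h$ agrees with $g$ on $X$, so $gy=h'hy=h'y=y$. ∎

Note that $W(gy)=gW(y)$ for all $g\in G$.

### A.3 The Shape of the Leakage

Write $\Delta^y(k)\in\{-1,0,1\}$ for the coefficient of $y$ in $\Delta_J(k)$. Then $\Delta^{gy}(gk)=\Delta^y(k)$. Moreover, $\Delta^y(k)=0$ unless all atoms of $W(y)$ occur in $k$. Call $y$ *active* if $\Delta^y$ is not identically zero.

We use two constructions in $\mathbb A$. First, any two elements of $E_m$ induce isomorphic subtables, so an automorphism sends one to the other. Second, every $c\in\prod_jA_j$ occurs in a Freeze combination. To obtain one, choose all atoms $k(m)_j$ fresh and distinct. Give label $m$ to every tuple that is drawn from $c$ and $k(m)$ and contains an atom of $k(m)$. No $D\in\mathcal U$ contains a member of $\mathcal B$, so each $k^D$ is a key.

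**Lemma A.4 (Active Views).** *Let $y$ be active. Then $W(y)$ is the set of atoms of a tuple $a\in\prod_{j\in V}A_j$ with $\emptyset\ne V\in\mathcal U$. There is a unique ordered pair of secrets $m\ne m'$ such that, for all keys $k$,*

$$\Delta^y(k)=\mathbf 1[k(m)_V=a]-\mathbf 1[k(m')_V=a].$$

*Proof.* Put $W=W(y)$ and fix a key $z$ with no atom in $W$. For $x\in E_m$ define $\varphi_m(x)=\Delta^y(z[m\mapsto x])-\Delta^y(z)$. Applying Exchange with $z$, one secret at a time, gives

$$\Delta^y(k)=\Delta^y(z)+\sum_m\varphi_m(k(m)).\tag{3}$$

*Step 1: $W$ is nonempty.* Otherwise $\Delta^y$ is $G$-invariant. By (3), $\varphi_m(x)-\varphi_m(x')=\Delta^y(k[m\mapsto x])-\Delta^y(k[m\mapsto x'])$ for every key $k$, so this difference is $G$-invariant too. Given $x,x'\in E_m$, choose $g$ with $gx=x'$. The sequence $\varphi_m(g^ix)$ is then a bounded arithmetic progression, so $\varphi_m(x)=\varphi_m(x')$. Thus $\Delta^y$ is constant. By (1), the coefficients of a Freeze combination sum to one, so the constant is zero. This contradicts activity.

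*Step 2: the form of $\varphi_m$.* We now have $\Delta^y(z)=0$, and $\varphi_m(x)=0$ unless $x$ contains all of $W$. Some $\varphi_m$ is nonzero, so $W$ has at most one atom of each sort. Write it as a tuple $a$ indexed by a set $V$.

Suppose that $x,x'\in E_m$ both extend $a$, and choose $g$ with $gx=x'$. Then $g$ fixes $W$ pointwise, and $gz$ has no atom in $W$. By invariance and (3),

$$\varphi_m(x)=\Delta^y(z[m\mapsto x])=\Delta^y\big((gz)[m\mapsto x']\big)=\varphi_m(x').$$

Let $\gamma_m$ be this common value, or zero if no element of $E_m$ extends $a$. Then

$$\Delta^y(k)=\sum_m\gamma_m\,\mathbf 1[k(m)_V=a],\qquad\gamma_m\in\{-1,0,1\}.$$

*Step 3: $V$ is unauthorized.* Choose $m$ with $\gamma_m\ne0$ and $x\in E_m$ extending $a$. Choose a tuple $x'$ of fresh atoms such that every mixture of $x$ and $x'$ lies in $E_m$. If $V\notin\mathcal U$, the keys $z[m\mapsto x[T\leftarrow x']]$ for $T\subseteq V$ form a Cube combination. Only $T=\emptyset$ contributes to $\Delta^y$, which gives the contradiction $\gamma_m=0$.

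*Step 4: the coefficients.* Since $V$ contains no member of $\mathcal B$, every set of secrets equals $\{m:k(m)_V=a\}$ for some key $k$: use distinct fresh atoms in all other places. Hence every subset sum of the $\gamma_m$ lies in $\{-1,0,1\}$. So at most one coefficient is $1$ and at most one is $-1$. These keys also show that $\Delta^y$ determines the coefficients.

Finally, take the Freeze combination constructed above, with $c_V=a$. It has $\Delta^y(k^D)=\mathbf 1[V\subseteq D]\sum_m\gamma_m$. By (1), we get $\sum_m\gamma_m=0$. So exactly one coefficient is $1$ and exactly one is $-1$. ∎

**Lemma A.5 (Vanishing Leakage).** *For every $J\in\mathcal U'$ there are $V_J\in\mathcal U$ and secrets $m\neq m'$ such that*

$$\Delta_J(k)=0\quad\text{iff}\quad k(m)_{V_J}=k(m')_{V_J}.$$

*Proof.* If no view is active, take $V_J=\emptyset$. Otherwise, Lemma A.4 attaches a triple $(V,m,m')$ and a tuple $a$ to each active view $y$. The view $gy$ has the same triple and the tuple $ga$. Since $V$ contains no member of $\mathcal B$, the group $G$ is transitive on $\prod_{j\in V}A_j$.

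Consequently, if a triple $(V,m,m')$ occurs and $k(m)_V\ne k(m')_V$, then some active view $y$ with this triple has $\Delta^y(k)=1$. That view must be $F_J(0,k)$. Applying this to one key whose atoms are all distinct shows that only one triple occurs. Let $V_J$ be its first component. We have just seen that $\Delta_J(k)\ne0$ when the two tuples differ. When they agree, every coefficient vanishes by Lemma A.4. ∎

### A.4 Constructing the Design

*Proof of Theorem 4.5.* Put $U_i=V_{\{i\}}$ if $\{i\}\in\mathcal U'$, and $U_i=[n]$ otherwise.

For every $D\notin\mathcal A$, there is a key $k_D$ whose $j$th share is a constant function of the secret for $j\in D$, and an injective function for $j\notin D$. It exists because every $B\in\mathcal B$ has a member outside $D$, so the required labels do not conflict. By Lemma A.5, for $J\in\mathcal U'$,

$$F_J(0,k_D)=F_J(1,k_D)\quad\text{iff}\quad V_J\subseteq D.\tag{4}$$

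- Let $J\in\mathcal U'$ and take $D=V_J$. By (4), every $i\in J$ has the same share for both secrets under $k_D$. Applying (4) to $\{i\}$ gives $U_i\subseteq V_J$. Hence $U(J)\in\mathcal U$.
- Let $B\in\mathcal A'$ and suppose that $D=U(B)\notin\mathcal A$. Since $[n]\in\mathcal A$, every $i\in B$ has $\{i\}\in\mathcal U'$. Applying (4) to each $\{i\}$ gives $F_B(0,k_D)=F_B(1,k_D)$, contrary to Definition 4.4. Hence $U(B)\in\mathcal A$.

So the sets $U_i$ form a design. ∎

## B Planting

*Proof of Lemma 5.2.* Identify the secrets of $\mathbf C$ with $M_0$. Add one new atom $o_j$ to each sort, and write $o=(o_1,\dots,o_n)$. For $m\in\mathbb F$, let $\mathbf C_m$ be the enlarged table in which every tuple containing a new atom has label $m$.

*The embeddings.* We construct maps $\iota_m$ from $\mathbf C_m$ to the masked table, using the same randomness for all $m$. Number the atoms of each enlarged sort by distinct elements of $\mathbb Z_s$. Obtain their positions by adding a uniform shift, chosen independently for each sort. Fill all entries of all atoms independently and uniformly.

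For $B\in\mathcal B$ and a tuple $x$ of atoms indexed by $B$, the *group* of $(B,x)$ consists of the $|B|$ entries that $\lambda_B$ selects on $x$. Distinct groups are disjoint, because positions identify atoms within a sort. In each group, overwrite one entry so that the sum is the label of $x$ in $\mathbf C_m$. Choose the atom that holds this entry by a fixed rule, independent of $m$, that picks a new atom whenever $x$ contains one. Let $\iota_m(a)$ be the resulting share of the atom $a$. We have three properties.

(a) For an atom $a$ of $\mathbf C$, the share $\iota_m(a)$ is independent of $m$. Call it $\iota(a)$.

(b) The position of $\iota_m(o_j)$ is independent of $m$, and its entries are affine functions of $m$.

(c) If a tuple $x$ indexed by $[n]$ has all its labels in $\mathbf C_m$ equal to $m'$, then $\iota_m(x)$ is uniform in $E_{m'}$.

The first two are immediate. For (c), the positions of $x$ are independent and uniform. Given the shifts, the groups are independent, and each is uniform subject to its sum. Entries outside the groups are independent and uniform. The shares of $x$ contain the whole group of $(B,x_B)$ for each $B$. They contain only a proper part of every other group, and such a part is uniform. So the only constraints on these shares are those that define $E_{m'}$.

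*The keys.* For a key $k$ of $\mathbf C$ define

$$\hat k(m)=\begin{cases}\iota(k(m))&\text{if }m\in M_0,\\ \iota_m(o)&\text{otherwise.}\end{cases}$$

This key is balanced by (c). By (b), the map $m\mapsto\iota_m(o)$ is a polynomial key, so $\hat k$ is simple.

*The combinations.* The map $k\mapsto\hat k$ sends Exchange and Cube combinations to combinations of the same kind in the masked table. These are null by Lemma 4.3, so we take $\tilde k_i=\hat k_i$.

For a Freeze combination given by $k$ and $c$, put $\tilde k^D(m)=\hat k(m)[D\leftarrow\iota(c)]$ for all $m\in\mathbb F$. For $m\in M_0$ this equals $\iota(k^D(m))$, as required. For other $m$ it equals $\iota_m(o[D\leftarrow c])$. Since $D\in\mathcal U$, all labels of $o[D\leftarrow c]$ in $\mathbf C_m$ equal $m$. Hence $\tilde k^D$ is balanced by (c), and simple by (a) and (b). Finally, $\sum_Dw_D\tilde k^D$ is a Freeze combination of the masked table, so it is null. ∎

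## C Transfer and Juntas

In this section we prove Lemmas 6.2 and 6.3. We first approximate tests of the new scheme by sums with one term for each old secret. We then show that only a constant number of these terms matter.

### C.1 Linearization

Let $\mathcal L$ be the real vector space of functions on $K$ spanned by

$$k\mapsto\mathbf 1[k(m)_J=a]-\mathbf 1[k(m')_J=a],$$

where $J\in\mathcal U$, $a$ is a view of $J$, and $m,m'\in\mathbb F$. A distribution lies in $\mathcal S_b$ exactly when every $L\in\mathcal L$ has mean zero under it. Every $L\in\mathcal L$ vanishes on null combinations, and can be written as $L(k)=\sum_m\varphi_m(k(m))$.

**Lemma C.1 (Linearization).** *Let $\eta>0$, and let $f\colon K\to\mathbb R$ satisfy $|\mathbb E_\mu f|\le\eta/2$ for all $\mu\in\mathcal S_b$. Then there is one $L\in\mathcal L$ such that $\mathbb E_\mu|f-L|\le\eta$ for all $\mu\in\mathcal S_b$.*

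*Proof.* Fix $\mu\in\mathcal S_b$. By linear programming duality, $\min_L\mathbb E_\mu|f-L|$ is the maximum of $\mathbb E_\mu[uf]$ over all $u\colon K\to[-1,1]$ such that $\mathbb E_\mu[uL]=0$ for every $L\in\mathcal L$.

For such a $u$, the measures $(1+u)\mu$ and $(1-u)\mu$ are nonnegative and annihilate $\mathcal L$. So they are nonnegative multiples of members of $\mathcal S_b$, and their masses sum to two. The number $\mathbb E_\mu[uf]$ is half the difference of the integrals of $f$ against them. It is therefore at most $\eta/2$.

The function $\mathbb E_\mu|f-L|$ is continuous, linear in $\mu$ on the nonempty compact convex set $\mathcal S_b$, and convex in $L$. Under these hypotheses the minimax theorem [Sion 1958] gives

$$\inf_L\max_\mu\mathbb E_\mu|f-L|=\max_\mu\inf_L\mathbb E_\mu|f-L|\le\eta/2<\eta.\qquad∎$$

Let $Y$ be the finite set of coordinates of $\Delta$. A *test* is a vector $\tau\in\{0,1,2\}^Y$, and we put $f_\tau(k)=\langle\tau,\Delta(k)\rangle$. This function is integer-valued, with $|f_\tau|\le R$. Privacy of $F$ gives $|\mathbb E_\mu f_\tau|\le R\delta$ for all $\mu\in\mathcal S_b$. So, with $\eta=2R\delta$, there is $L_\tau\in\mathcal L$ such that

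$$\mathbb E\,|f_\tau(k)-L_\tau(k)|\le\eta\qquad\text{for every balanced key }k.\tag{5}$$

*Proof of Lemma 6.2.* For each test we have $\sum_i\gamma_iL_\tau(k_i)=0$. By (5), the integer $\sum_i\gamma_if_\tau(k_i)$ is then nonzero with probability at most $\eta\sum_i|\gamma_i|$. A nonzero vector has nonzero inner product with at least two thirds of all tests. Averaging over $\tau$ gives the bound $\frac32\eta\sum_i|\gamma_i|$. ∎

### C.2 A Junta for One Test

**Lemma C.2.** *For every test $\tau$ there is a set $N_\tau$ of $\ell_0$ secrets with the following property. If $k,k'$ are jointly distributed balanced keys in $K_0$ that always agree on $N_\tau$, then $\Pr[f_\tau(k)\ne f_\tau(k')]\le\varepsilon$.*

*Proof.* Write $f=f_\tau$, $L=L_\tau=\sum_m\varphi_m$ and $\mathrm{err}=|f-L|$. For a pair $k,k'\in K_0$, put

$$a_m=\varphi_m(k(m))-\varphi_m(k'(m)),\qquad k_P=k'[P\leftarrow k].$$

Then $L(k_P)-L(k')=\sum_{m\in P}a_m$. Let $P$ and $Q$ be random selectors of rates $1/2$ and $p$, independent of the pair. Call the pair *good* if

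$$\mathrm{err}(k)+\mathrm{err}(k')+\mathbb E_P\,\mathrm{err}(k_P)+\mathbb E_Q\,\mathrm{err}(k_Q)\le p^2.$$

If $k$ and $k'$ are balanced, then so are $k_P$ and $k_Q$. By (5) and Markov's inequality, the pair is then good except with probability $\zeta=4\eta/p^2$, whatever its joint distribution.

*Step 1: a good pair has $\sum_ma_m^2\le v$.* Let $\sigma_m$ be $1$ on $P$ and $-1$ elsewhere, and put

$$X=\sum_m\sigma_ma_m=2L(k_P)-L(k)-L(k').$$

Goodness gives $\mathbb E|X|\le4R+2p^2\le5R$. Four-wise independence gives $\mathbb EX^2=\sum_ma_m^2$ and $\mathbb EX^4\le3(\mathbb EX^2)^2$. By Hölder's inequality, $(\mathbb EX^2)^3\le(\mathbb E|X|)^2\,\mathbb EX^4$. Therefore $\mathbb EX^2\le3(5R)^2=v$.

*Step 2: a good pair with all $|a_m|\le p$ has $f(k)=f(k')$.* Suppose otherwise. Then $S=\sum_ma_m$ satisfies $1-p^2\le|S|\le3R$. Put $A=\sum_{m\in Q}a_m$ and $I=f(k_Q)-f(k')$. We have $\mathbb EA=pS$ and $\mathbb E|A-I|\le p^2$, so $|\mathbb EI|\ge p/2$. Since $|I|\le2R$, it follows that

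$$\Pr[I\neq0]\ge\frac p{4R}.$$

On the other hand, $I$ is an integer and $|pS|\le1/4$. So $I\ne0$ implies $|A-I|\ge1/2$ or $|A-pS|\ge1/4$. Four-wise independence and Step 1 give

$$\mathbb E(A-pS)^4\le p\sum_ma_m^4+3p^2\Big(\sum_ma_m^2\Big)^2\le p^3v+3p^2v^2.$$

By Markov's inequality, $\Pr[I\ne0]\le2p^2+256(p^3v+3p^2v^2)\le1026\,v^2p^2$. The two bounds contradict the choice of $p$.

*Step 3: choosing $N_\tau$.* Let $u_m$ be a median of $\varphi_m$ under the uniform distribution on $E_m$. Let $\alpha_m$ be the probability, under the same distribution, that $|\varphi_m-u_m|>p/2$. Let $N_\tau$ consist of $\ell_0$ secrets with the largest $\alpha_m$, and put $\alpha=\sum_{m\notin N_\tau}\alpha_m$.

If balanced keys $k,k'$ agree on $N_\tau$, then all $|a_m|\le p$ except with probability $2\alpha$. By Step 2,

$$\Pr[f(k)\ne f(k')]\le\zeta+2\alpha.\tag{6}$$

*Step 4: bounding $\alpha$.* We may assume $\alpha>0$. Now take $k,k'$ to be independent random polynomial keys. The events $|a_m|>p/2$ are $2\ell_0$-wise independent. The event for $m$ has probability at least $\alpha_m/2$, since $\varphi_m(k'(m))$ lies weakly on either given side of $u_m$ with probability at least $1/2$.

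Sort the secrets by decreasing $\alpha_m$ and deal them cyclically into $\ell_0$ groups. Each value dealt in one round is at least every value dealt in the next. So the values $\alpha_m$ in each group sum to at least $\alpha/\ell_0$.

Let $H_g$ count the events that occur in group $g$. Its mean $h_g$ is at least $h=\alpha/(2\ell_0)$. For $H=\prod_gH_g$, the $2\ell_0$-wise independence gives $\mathbb EH=\prod_gh_g$ and $\mathbb EH^2\le\prod_g(h_g+h_g^2)$. By Cauchy–Schwarz,

$$\Pr[H>0]\ge\frac{(\mathbb EH)^2}{\mathbb EH^2}\ge\Big(\frac h{1+h}\Big)^{\ell_0}.$$

If $H>0$, then $\sum_ma_m^2>\ell_0p^2/4=v$, so the pair is not good by Step 1. Hence $h/(1+h)\le\zeta^{1/\ell_0}$.

If $\zeta^{1/\ell_0}\le1/2$, this gives $\alpha\le4\ell_0\zeta^{1/\ell_0}$, and (6) is at most $9\ell_0\zeta^{1/\ell_0}=\varepsilon$. Otherwise $\varepsilon>1$ and there is nothing to prove. ∎

### C.3 One Junta for All Tests

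*Proof of Lemma 6.3.* Consider the secrets that belong to $N_\tau$ for at least a $1/(2\ell_0)$ fraction of all tests. There are at most $2\ell_0^2=\ell$ of them. Let $M_0$ be a set of size $\ell$ that contains them. Let $k,k'$ be balanced simple keys that agree on $M_0$.

Fix a test $\tau$. Choose $\tau'$ uniformly and put $\tau''=\tau-\tau'\bmod3$, which is also uniform. Each $m\in N_\tau\setminus M_0$ lies in $N_{\tau'}\cup N_{\tau''}$ with probability less than $1/\ell_0$. So we can fix $\tau'$ such that

$$N_\tau\cap(N_{\tau'}\cup N_{\tau''})\subseteq M_0.$$

The hybrid $k''=k'[N_\tau\leftarrow k]$ is balanced and lies in $K_0$. It agrees with $k$ on $N_\tau$, and with $k'$ on $N_{\tau'}\cup N_{\tau''}$. Three applications of Lemma C.2 show that, except with probability $3\varepsilon$,

$$f_\tau(k)=f_\tau(k'')\equiv f_{\tau'}(k'')+f_{\tau''}(k'')=f_{\tau'}(k')+f_{\tau''}(k')\equiv f_\tau(k')\pmod3.$$

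The entries of $\Delta(k)-\Delta(k')$ lie between $-2$ and $2$. If this vector is nonzero, it is therefore nonzero modulo three, and $f_\tau(k)\not\equiv f_\tau(k')$ for two thirds of all tests. Averaging over $\tau$ gives $\Pr[\Delta(k)\ne\Delta(k')]\le\frac92\varepsilon\le5\varepsilon$. ∎
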